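\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Assumption}[Def]{Assumption}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Prop}[Def]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ep}{\epsilon}
\newcommand{\D}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\ts}{\theta^\star}
\newcommand{\tes}{\hat{\theta}_n}
\newcommand{\tef}{\tilde{\theta}_n}
\newcommand{\tO}{\tilde{O}}
\newcommand{\tN}{\tilde{N}}
\newcommand{\us}{\underline{s}}
\newcommand{\cil}{\xrightarrow{\mathcal{L}}}
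\newcommand{\cip}{\xrightarrow{P}}

\title[Efficient estimation for misspecified L\'evy driven SDE models]
{Efficient estimation for misspecified ergodic L\'evy driven stochastic differential equation models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{L\'evy driven stochastic differential equation, misspecified model, semiparametric efficiency, Fisher information for scale, invariant measure, high-frequency sampling.}

\begin{document}

\begin{abstract}
We determine how accurately the optimal parameter of a misspecified ergodic L\'evy driven stochastic differential equation model can be estimated from high-frequency samples. The true coefficients are unknown Lipschitz functions, a Wiener part is allowed, and no regularity is imposed on the L\'evy measure. We derive the convolution and local asymptotic minimax bounds, both for an unknown and for a known L\'evy measure, and construct an estimator attaining them. The bounds are explicit, and their form depends on whether the L\'evy measure has finite Fisher information for scale. The Gaussian quasi-likelihood estimator is in general inefficient, by a factor which can be arbitrarily large. For a known pure-jump noise with positive Blumenthal--Getoor index, even its rate can be improved. The same theory applies to expectations under the invariant measure.
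\end{abstract}

\maketitle

\section{Introduction}

Time series recorded at high frequency often move by jumps, and stochastic differential equations (SDEs) driven by L\'evy processes are a standard way to describe them. Since their likelihood is rarely available, estimation rests on quasi-likelihoods. The Gaussian quasi-likelihood (GQL) of \cite{Mas13,MasUeh17} uses only conditional means and variances, and so applies to a wide class of noises. For locally stable noise, faster rates are obtained by the stable quasi-likelihood \cite{Mas19} and by least absolute deviations \cite{KulMas26}, and efficiency is discussed in \cite{Cle23,CleGloNgu19}. In these works the coefficient to be estimated is correctly specified.

If the model is wrong, the object of inference is the parameter value $\ts$ which brings it closest to the truth \cite{Whi82}. The Gaussian quasi-maximum likelihood estimator (GQMLE) of $\ts$ is asymptotically normal at the rate $\sqrt{T_n}$, where $T_n$ is the length of the observation period. This was proved for diffusions by Uchida and Yoshida \cite{UchYos11} and for pure-jump noise by Uehara \cite{Ueh19}, and a bootstrap for the limit law was given in \cite{Ueh20}. The paper \cite{Ueh19} points out that the GQL may lose efficiency under non-Gaussian noise, but its evidence comes from correctly specified models. To our knowledge, neither a lower bound nor a better estimator of $\ts$ has been available.

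Related results would suggest that there is nothing to gain. The parameter $\ts$ is defined through the invariant measure. Time averages estimate this measure efficiently for Markov chains with unrestricted transitions \cite{GreWef95} and for diffusions with unknown drift \cite{Kut97}. Likewise, the maximum likelihood estimator in a misspecified Markov model is efficient for its own limit \cite{GreWef97,MulSchWef08}. On the other hand, time averages can be improved for linear time series with independent innovations and parametric coefficients \cite{SchWef04}. We show that L\'evy driven SDEs belong to this second group, even when their coefficients are completely unknown.

Let the data-generating process be a stationary solution of
\begin{equation}\label{sde}
dX_t=A(X_t)dt+B(X_t)dW_t+C(X_{t-})dZ_t,
\end{equation}
where:
\begin{itemize}
\item $W$ is a standard Wiener process, and $Z_t=\int_0^t\int z\tN(ds,dz)$ is a pure-jump L\'evy process with jump measure $N$, L\'evy measure $\nu$, and $\tN=N-ds\,\nu(dz)$;
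\item $X_0$, $W$ and $Z$ are independent and generate the filtration $(\cF_t)$;
\item $A$, $B$ and $C$ are unknown real functions. The setting of \cite{Ueh19} is $B\equiv0$.
\end{itemize}
We observe $X_{t_0},\dots,X_{t_n}$ with $t_j=jh_n$, $T_n=nh_n\to\infty$ and $nh_n^2\to0$. A model with drift $a(x,\alpha)$ and local variance $c^2(x,\gamma)$ is fitted, where $\theta=(\gamma,\alpha)$ ranges over a bounded convex domain $\Theta=\Theta_\gamma\times\Theta_\alpha\subset\R^p$. Neither function needs to be correct. We treat both the \emph{unknown case}, in which nothing is known about $\nu$, and the \emph{known case}, in which $\nu$ is given.

The fluctuation of the GQMLE is a stochastic integral, whose jump part has an integrand $\psi(x,z)$ depending on the state $x$ and the jump $z$. We prove that only a projection of $\psi$ is unavoidable, and that the rest can be removed. Which projection occurs is decided by one number, the Fisher information for scale $J$ of $\nu$ (Table \ref{tab1}). No density, symmetry or activity index is assumed for $\nu$, and the efficient estimator does not need to know whether $J$ is finite.

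\begin{table}[t]
\centering
\caption{The middle factor of the asymptotic covariance when $B\equiv0$. Here $\pi$ is the invariant measure, $\bar\psi$ is the average of $\psi$ over the state, and $\psi_\ell$ is its inner product with the scale score; see \eqref{marg}.}\label{tab1}
\begin{tabular}{lccc}
\hline
&&&\\[-3mm]
Noise & GQMLE \cite{Ueh19} & Bound, $\nu$ unknown & Bound, $\nu$ known\\ \hline
&&&\\[-3mm]
$J=\infty$ (e.g.\ normal inverse Gaussian) & $(\pi\otimes\nu)(\psi^{\otimes2})$ & $\nu(\bar\psi^{\otimes2})$ & $0$\\[1mm]
$J<\infty$ (e.g.\ bilateral gamma) & $(\pi\otimes\nu)(\psi^{\otimes2})$ & $\nu(\bar\psi^{\otimes2})+J^{-1}\mathrm{Var}_\pi(\psi_\ell)$ & $J^{-1}\pi(\psi_\ell^{\otimes2})$\\[1mm] \hline
\end{tabular}
\end{table}

Several tools are borrowed. The Poisson equation is used as in \cite{Ueh19,VerKul11}. Improving an estimator by a growing number of estimators of zero is an idea found in \cite{Cha87,KesSchWef01}. Sample splitting and orthogonality to a nuisance function are as in \cite{Bic82,Che18}. The variational definition of Fisher information is Huber's \cite{Hub64}, adapted to the scale of a probability law in \cite{RucRie10}.

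Section \ref{ES} gives the assumptions and the estimator. Section \ref{Main} contains, in this order:
\begin{enumerate}
\item the linear expansion of the GQMLE (Proposition \ref{GQ});
\item the lower bounds (Theorem \ref{LB});
\item their attainment (Theorem \ref{UB}) and its consequences (Corollaries \ref{fast} and \ref{rigid}).
\end{enumerate}
Section \ref{NE} evaluates the bounds in the numerical example of \cite{Ueh19}. The proofs are collected in Section \ref{AP}.

\section{Assumptions and Estimation scheme}\label{ES}

We use the following notation.
\begin{itemize}
\item $h=h_n$, $T=T_n$, $x_j=X_{t_{j-1}}$ and $\D_jX=X_{t_j}-X_{t_{j-1}}$.
\item $P_t$ is the transition kernel of $X$, and $P_x$, $E_x$ refer to the solution started at $x$.
\item $\R_0=\R\setminus\{0\}$, $\mu_k=\int z^k\nu(dz)$, $V=B^2+\mu_2C^2$ and $D\chi(z)=z\chi'(z)$.
\item $\omega_r(x)=1+|x|^r$, and $\|m\|_{\omega_r}=\sup_{|g|\le\omega_r}|m(g)|$ for a signed measure $m$.
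\item $y^{\otimes2}=yy^\top$, and $\lesssim$ means inequality up to a constant factor.
\item $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\pi\otimes\nu)$, and $(\phi\otimes\chi)(x,z)=\phi(x)\chi(z)$.
\item For $\zeta\in L^2(\pi)$ and $\psi\in L^2(\pi\otimes\nu)$, possibly vector valued,
\[
M_t[\zeta,\psi]=\int_0^t\zeta(X_s)dW_s+\int_0^t\int\psi(X_{s-},z)\tN(ds,dz).
\]
\end{itemize}

\begin{Assumption}\label{A1}
$A$, $B$ and $C$ are Lipschitz continuous, $\inf_xC(x)>0$, $\nu\neq0$, and $\int|z|^r\nu(dz)<\infty$ for all $r\ge2$.
\end{Assumption}

\begin{Assumption}\label{A2}
The functions $\log c^2$, $c^{-2}$, $ac^{-2}$ and $a^2c^{-2}$ have continuous derivatives $\p_x^i\p_\theta^k$, $0\le i\le1$, $0\le k\le3$, on $\R\times\bar\Theta$. All of them are bounded by a multiple of $\omega_\kappa(x)$ for some $\kappa\ge1$.
\end{Assumption}

\begin{Assumption}\label{A3}
Put $q=2(p+3)(\kappa+3)$. There are a probability measure $\pi$ and $b>0$ such that $X_0\sim\pi$ and
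\begin{equation}\label{erg}
\|P_t(x,\cdot)-\pi\|_{\omega_q}\lesssim e^{-bt}\omega_q(x),\qquad t\ge0,\ x\in\R.
\end{equation}
\end{Assumption}

Sufficient conditions for \eqref{erg} are given in \cite[Section 5]{Mas13}. By \eqref{erg}, our limit theorems carry over to any other initial law after an initial period of length $\log T$ is discarded.

As in \cite{Ueh19}, the optimal parameter $\ts=(\gamma^\star,\alpha^\star)$ is defined in two stages. Let
\[
\G_1(\gamma)=-\int\Big(\log c^2(x,\gamma)+\frac{V(x)}{c^2(x,\gamma)}\Big)\pi(dx),\qquad
\G_2(\alpha,\gamma)=\int\frac{2A(x)a(x,\alpha)-a^2(x,\alpha)}{c^2(x,\gamma)}\pi(dx).
\]
Then $\gamma^\star$ maximizes $\G_1$ over $\bar\Theta_\gamma$, and $\alpha^\star$ maximizes $\G_2(\cdot,\gamma^\star)$ over $\bar\Theta_\alpha$. The staged GQMLE $\tes$ is defined in the same way from
\[
\G_{1,n}(\gamma)=-\frac1T\sum_{j=1}^n\Big(h\log c^2(x_j,\gamma)+\frac{(\D_jX)^2}{c^2(x_j,\gamma)}\Big),\qquad
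\G_{2,n}(\alpha,\gamma)=\frac1T\sum_{j=1}^n\frac{2a(x_j,\alpha)\D_jX-ha^2(x_j,\alpha)}{c^2(x_j,\gamma)}.
\]
To write the estimating equations, put
\begin{gather*}
g_0=\begin{pmatrix}-\p_\gamma c/c\\-a\,\p_\alpha a/c^2\end{pmatrix},\qquad
g_1=\begin{pmatrix}0\\ \p_\alpha a/c^2\end{pmatrix},\qquad
g_2=\begin{pmatrix}\p_\gamma c/c^3\\0\end{pmatrix},\qquad \bar g=g_0+g_1A+g_2V,\\
G_j(\theta)=hg_0(x_j,\theta)+g_1(x_j,\theta)\D_jX+g_2(x_j,\theta)(\D_jX)^2,\qquad \Psi(\theta)=\pi(\bar g(\cdot,\theta)).
\end{gather*}

\begin{Assumption}\label{A4}
The maximizers $\gamma^\star$ and $\alpha^\star$ are unique, $\ts\in\Theta$, and $\Gamma:=\p_\theta\Psi(\ts)$ is invertible.
\end{Assumption}

Thus $\Psi(\ts)=0$, and $\sum_jG_j(\tes)=0$ whenever $\tes\in\Theta$. We set $\hat\Gamma_n=T^{-1}\sum_j\p_\theta G_j(\tes)$.

\begin{Rem}\label{avg}
Let $\varphi\in C^1(\R;\R^p)$ satisfy $|\varphi|+|\varphi'|\lesssim\omega_\kappa$. Everything below also holds for $\ts=\pi(\varphi)$ and the time average $\tes=n^{-1}\sum_j\varphi(x_j)$. Take $g_0=\varphi-\theta$, $g_1=g_2=0$, and any ball $\Theta$ containing $\pi(\varphi)$. Assumptions \ref{A2} and \ref{A4} are then not needed.
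\end{Rem}

\begin{Def}
The Fisher information for scale of $\nu$ is
\[
J=\sup\{\nu(D\chi)^2:\ \chi\in C_c^1(\R_0),\ \nu(\chi^2)\le1\}.
\]
If $J<\infty$, the scale score is the element $\ell\in L^2(\nu)$ such that $\nu(D\chi)=\nu(\ell\chi)$ for all $\chi\in C_c^1(\R_0)$. If $J=\infty$, we put $\ell=0$ and $J^{-1}=0$.
\end{Def}

Lemma \ref{scale} shows that $J>0$, and that $J=\infty$ whenever the Blumenthal--Getoor index of $\nu$ is positive or $\nu$ is not absolutely continuous. For the symmetric bilateral gamma measure $\nu(dz)=|z|^{-1}e^{-\lambda|z|}dz$ we have $\ell(z)=\lambda|z|$ and $J=2$.

\medskip
We now construct the estimator. Replacing $(C,Z)$ by $(C/s,sZ)$ with $s>0$ changes neither $X$ nor the bounds below. In the construction and in its analysis we therefore normalize $\mu_4=1$.

Let $\cX$ be the set of $\chi\in C^3(\R)$ with $\chi(0)=\chi'(0)=\chi''(0)=0$ and $|\chi'''(z)|\le24(1+|z|)$. It contains $z^4$. Fix two sequences of functions:
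\begin{itemize}
\item $\phi_k\in C^1(\R)$, $k\ge1$, supported in $[-k,k]$, with $|\phi_k|\le1$ and $|\phi_k'|\le1$, whose span is dense in $C_0(\R)$;
\item $\chi_l\in C_c^4(\R_0)$, $l\ge1$, with $\chi_l,D\chi_l\in\cX$, such that each element of $C_c^1(\R_0)$ is a $C^1$-limit of linear combinations of the $\chi_l$ supported in one compact subset of $\R_0$.
\end{itemize}
Quintic B-splines with dyadic knots, suitably ordered and multiplied by constants, serve for both. Put
\[
\delta_n=T^{-1/20}+\sqrt{Th},\qquad K=\lfloor\log(1/\delta_n)\rfloor,\qquad n_0=\lfloor n/K\rfloor,\qquad \phi_0(x)=\min\{1,(K+1-|x|)_+\}.
\]
Since $Th=nh^2\to0$, we have $K\to\infty$. We only consider large $n$, and use the convention $0/0=0$.

\begin{enumerate}
\item {\it Pilot estimation of the scale.} Divide $\R$ into cells of length $T^{-1/3}$. On a cell $I$, let $\hat C^4$ be the point of $[K^{-4},K^8]$ nearest to
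\[
\frac{\sum_{j\le n_0}1_I(x_j)(\D_jX)^4}{h\sum_{j\le n_0}1_I(x_j)}.
\]
Define the residuals $\hat z_j=\D_jX/\hat C(x_j)$.

\item {\it Estimators of zero.} From the indices $j>2n_0$, form as many consecutive batches $\cJ_1,\dots,\cJ_m$ of $\lceil T^{1/10}/h\rceil$ indices as possible. Let $L$ be the duration of a batch and $\cJ=\bigcup_i\cJ_i$. In the unknown case put
\[
\hat\nu(\chi)=\frac{\sum_{j\in\cJ}\phi_0(x_j)\chi(\hat z_j)}{h\sum_{j\in\cJ}\phi_0(x_j)},\qquad
\hat\phi_k=\phi_k-\frac{\sum_{j\in\cJ}\phi_k(x_j)}{\sum_{j\in\cJ}\phi_0(x_j)}\phi_0.
\]
In the known case put $\hat\nu=\nu$ and $\hat\phi_k=\phi_k$. In both cases let $\hat\chi_l(z)=\chi_l(z)-\frac14\hat\nu(D\chi_l)z^4$, and define $R_i\in\R^{K^2}$ by
\[
R_i^{kl}=\frac1{\sqrt L}\sum_{j\in\cJ_i}\hat\phi_k(x_j)\{\hat\chi_l(\hat z_j)-h\hat\nu(\hat\chi_l)\},\qquad 1\le k,l\le K.
\]

\item {\it Correction of the GQMLE.} Regress $S_i=L^{-1/2}\sum_{j\in\cJ_i}G_j(\tes)$ on $R_i$ with a ridge penalty:
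\[
\hat\beta=\Big(\frac1m\sum_{i=1}^mR_i^{\otimes2}+K^{-1}I_{K^2}\Big)^{-1}\frac1m\sum_{i=1}^mR_iS_i^\top.
\]
Finally, put
\[
\tef=\tes+\hat\Gamma_n^{-1}\hat\beta^\top\frac1{m\sqrt L}\sum_{i=1}^mR_i,\qquad
\hat\Sigma_n=\frac1m\sum_{i=1}^m(S_i-\hat\beta^\top R_i)^{\otimes2},
\]
with $\tef=\tes$ if $\hat\Gamma_n$ is singular.
\end{enumerate}

\begin{Rem}
In the unknown case, $\sum_iR_i^{kl}$ is proportional to a sample covariance between a function of the state and a function of the residual. It is nearly centered because the jumps of $Z$ are independent of the past. The term in $z^4$ makes it insensitive, to first order, to the error of $\hat C$. The functions $A$ and $B$ and the solution of the Poisson equation are never estimated. The tuning constants are chosen for a short proof and not for finite-sample performance.
\end{Rem}

\section{Main results}\label{Main}

Assumptions \ref{A1}--\ref{A4} are in force from now on. Evaluating $\bar g$, $g_1$ and $g_2$ at $\ts$, we define
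\begin{equation}\label{psi}
f(x)=\int_0^\infty P_t\bar g(x)dt,\qquad
\psi(x,z)=g_1(x)C(x)z+g_2(x)C^2(x)z^2+f(x+C(x)z)-f(x).
\end{equation}
The first statement is preparatory. For $B\equiv0$ it is essentially the central limit theorem of \cite{Ueh19}. We need it in the form of a linear expansion and for merely Lipschitz coefficients, so we include a proof.

\begin{Prop}\label{GQ}
The function $f$ is continuous and $\psi\in L^2(\pi\otimes\nu)$. There is $\zeta\in L^2(\pi)$, equal to $0$ if $B\equiv0$, such that
\[
\sqrt T(\tes-\ts)=-\Gamma^{-1}T^{-1/2}M_T[\zeta,\psi]+o_P(1)\cil N(0,\Gamma^{-1}\Sigma(\Gamma^{-1})^\top),
\]
where $\Sigma=\pi(\zeta^{\otimes2})+\langle\psi,\psi^\top\rangle$. Moreover $\hat\Gamma_n\cip\Gamma$.
\end{Prop}

Some changes of the true system are too small to be detected from the jumps, but still move $\ts$ by an amount of order $T^{-1/2}$. Reweighting $\nu$ is one of them. Changing $C$ is another, provided that $J<\infty$. The corresponding scores form the closed subspace
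\[
\cT=\begin{cases}\{u(z)+v(x)\ell(z):\ u\in L^2(\nu),\ v\in L^2(\pi)\}&\text{in the unknown case,}\\
\{v(x)\ell(z):\ v\in L^2(\pi)\}&\text{in the known case}\end{cases}
\]
of $L^2(\pi\otimes\nu)$. Let $\Pi$ be the orthogonal projection onto $\cT$, and put
\begin{equation}\label{marg}
\bar\psi(z)=\int\psi(x,z)\pi(dx),\qquad \psi_\ell(x)=\int\psi(x,z)\ell(z)\nu(dz).
\end{equation}
Then $\Pi\psi=\bar\psi+J^{-1}(\psi_\ell-\pi(\psi_\ell))\otimes\ell$ in the unknown case, and $\Pi\psi=J^{-1}\psi_\ell\otimes\ell$ in the known case. Hence
\[
\Sigma_*:=\pi(\zeta^{\otimes2})+\langle\Pi\psi,(\Pi\psi)^\top\rangle
=\pi(\zeta^{\otimes2})+\begin{cases}\nu(\bar\psi^{\otimes2})+J^{-1}\mathrm{Var}_\pi(\psi_\ell)&\text{in the unknown case,}\\ J^{-1}\pi(\psi_\ell^{\otimes2})&\text{in the known case.}\end{cases}
\]
We write $\mathcal N_*=N(0,\Gamma^{-1}\Sigma_*(\Gamma^{-1})^\top)$.

To state the lower bound, let $\cU$ be the linear space of triples $\tau=(u,v,w)\in C_c(\R_0)\times C_c^1(\R)\times C_c^1(\R)$, subject to $v=0$ if $J=\infty$ and to $u=0$ in the known case. For small $|\ep|$, keep $B$ fixed and put
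\begin{equation}\label{sub}
\nu_\ep=(1+\ep u)\nu,\qquad C_\ep=Ce^{\ep v},\qquad A_\ep=A+\ep Bw+\mu_1(C_\ep-C)+\ep\,\nu(zu)C_\ep.
\end{equation}
Here $\mu_1$ is finite if $J<\infty$ by Lemma \ref{scale}, and the term containing it is omitted if $J=\infty$. Let $P_{n,\tau}$ and $\ts_{n,\tau}$ be the stationary law and the optimal parameter of the system \eqref{sub} with $\ep=T^{-1/2}$. An estimator $\check\theta_n$ is called \emph{regular} if, under $P_{n,\tau}$, the variable $\sqrt T(\check\theta_n-\ts_{n,\tau})$ has a limit law which does not depend on $\tau\in\cU$.

\begin{Thm}\label{LB}
For each $\tau\in\cU$ and all small $|\ep|$, the system \eqref{sub} satisfies Assumptions \ref{A1}--\ref{A4}. The following hold for estimators based on the discrete sample, and even for those based on the whole path $(X_t)_{t\le T}$.
\begin{enumerate}
\item The limit law of a regular estimator is the convolution of $\mathcal N_*$ with a probability measure.
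\item For every estimator $\check\theta_n$ and every $l:\R^p\to[0,\infty)$ with closed, convex and symmetric sublevel sets,
\[
\sup_{\cU_0\subset\cU\ \mathrm{finite}}\ \liminf_{n\to\infty}\ \max_{\tau\in\cU_0}E_{n,\tau}\Big[l\big(\sqrt T(\check\theta_n-\ts_{n,\tau})\big)\Big]\ge\int l\,d\mathcal N_*.
\]
\end{enumerate}
\end{Thm}

Since \eqref{sub} leaves $B$ unchanged, the bound also holds when $B$ is known, and in particular within the pure-jump class of \cite{Ueh19}. The next theorem shows that it is sharp.

\begin{Thm}\label{UB}
In both the unknown and the known case,
\[
\sqrt T(\tef-\ts)=-\Gamma^{-1}T^{-1/2}M_T[\zeta,\Pi\psi]+o_P(1)\cil\mathcal N_*,\qquad \hat\Sigma_n\cip\Sigma_*.
\]
The estimator $\tef$ is regular, and it gives equality in Theorem \ref{LB}-(2) for bounded continuous $l$. The GQMLE is also regular, and its loss of efficiency is given by
\[
\Sigma-\Sigma_*=\langle\psi-\Pi\psi,(\psi-\Pi\psi)^\top\rangle.
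\]
\end{Thm}

Thus the Wiener part of the error cannot be reduced, the jump part usually can, and discrete sampling costs nothing. If $B\equiv0$, $J=\infty$ and $\nu$ is known, then $\zeta=0$ and $\cT=\{0\}$, which gives the following.

\begin{Cor}\label{fast}
Suppose that $B\equiv0$, that $\nu$ is known, and that $J=\infty$, as is the case for a positive Blumenthal--Getoor index. Then $\sqrt T(\tef-\ts)\cip0$.
\end{Cor}

For such noises, the rate $\sqrt{T_n}$ of \cite{Ueh19} is therefore forced only by ignorance of the L\'evy measure, and not by misspecification of the coefficients. We do not determine the optimal rate in the situation of Corollary \ref{fast}.

The last result shows that efficiency of the classical estimators is exceptional. It applies, for example, to normal inverse Gaussian noise.

\begin{Cor}\label{rigid}
Consider the unknown case, and suppose that $J=\infty$ and $\operatorname{supp}\nu=\R$.
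\begin{enumerate}
\item If the asymptotic variance of $y^\top\tes$ equals the bound for some $y\in\R^p$, then $y^\top\Gamma^{-1}f$ is a polynomial of degree at most three, and at most two if $C$ is not constant.
\item If $C$ is not constant, then the time average of every nonconstant real function $\varphi$ as in Remark \ref{avg} is an inefficient estimator of $\pi(\varphi)$.
\end{enumerate}
\end{Cor}

\section{Numerical comparison}\label{NE}

We evaluate the bounds exactly for the experiment in \cite[Section 4]{Ueh19}; no new simulation is involved. There $dX_t=-\frac12X_tdt+dZ_t$ with $\mu_2=1$, and the fitted scale is $c(x,\gamma)=\gamma/\sqrt{1+x^2}$. Hence $\gamma^{\star2}=\pi(1+x^2)=2$ and $\hat\gamma_n^2=T^{-1}\sum_j(1+x_j^2)(\D_jX)^2$.

Take $\gamma^2$ as the parameter, with $g_0=-\gamma^2$, $g_1=0$ and $g_2=1+x^2$. Then
\[
f(x)=x^2-1,\qquad \psi(x,z)=(2+x^2)z^2+2xz,\qquad \bar\psi(z)=3z^2.
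\]
The first four moments of $\pi$ are $0$, $1$, $\frac23\mu_3$ and $3+\frac12\mu_4$, so that
\[
\Sigma=4+\tfrac83\mu_3^2+11\mu_4+\tfrac12\mu_4^2,\qquad \nu(\bar\psi^2)=9\mu_4.
\]
For the bilateral gamma noise in Table \ref{tab2} we also have $J=2$ and $\psi_\ell(x)=2(2+x^2)$. Dividing by $(2\gamma^\star)^2=8$ gives the variances for $\gamma$.

\begin{table}[h]
\centering
\caption{Asymptotic variances for the estimation of $\gamma^\star$.}\label{tab2}
\begin{tabular}{lccccc}
\hline
Law of $Z_1$ & $\mu_3$ & $\mu_4$ & GQMLE & $\nu$ unknown & $\nu$ known\\ \hline
(i) $NIG(10,0,10,0)$ & 0 & 0.03 & 0.541 & 0.034 & 0\\
(ii) $bGamma(1,\sqrt2,1,\sqrt2)$ & 0 & 3 & 5.188 & 4.250 & 3.125\\
(iii) $NIG(25/3,20/3,9/5,-12/5)$ & 0.8 & $89/75$ & 2.433 & 1.335 & 0\\ \hline
\end{tabular}
\end{table}

\begin{itemize}
\item For $T=100$, the GQMLE column predicts the standard deviations $0.074$, $0.228$ and $0.156$. The simulated values in \cite{Ueh19} are $0.07$, $0.22$ and $0.15$.
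\item In case (i), the variance of the GQMLE is $16$ times the bound for unknown $\nu$.
\item For $NIG(\delta,0,\delta,0)$ we have $\mu_4=3/\delta^2$, so this ratio exceeds $4\delta^2/27$ and is unbounded in $\delta$. In this family the loss is greatest for nearly Gaussian noise, although fine sampling is then needed to resolve the jumps.
\end{itemize}

\section{Appendix}\label{AP}

We may assume $h\le1/T\le1$. We use Kunita's moment inequality \cite[Theorem 4.4.23]{App09} and its standard consequence
\begin{equation}\label{mom}
E_x|X_s-x|^r\lesssim s\,\omega_r(x),\qquad 0\le s\le1,\ r\ge2.
\end{equation}
By H\"older's inequality, \eqref{erg} holds with any $r\in[0,q]$ in place of $q$, for a smaller $b>0$. In particular $X$, together with the increments of $W$ and $N$, is exponentially $\beta$-mixing. Also $\pi(\omega_q)<\infty$. We write $\|\cdot\|_r$ for the norm of $L^r(P)$.

\medskip
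The first lemma contains a representation of additive martingales of a known type (cf.\ \cite{CinJacProSha80}). Under stationarity it has a short proof which needs no differentiability of $f$.

\begin{Lem}\label{lin}
Let $g_0,g_1,g_2$ be any $C^1$ functions of $x$ with $|g_i|+|g_i'|\lesssim\omega_\kappa$, and define $\bar g$ and $G_j$ as in Section \ref{ES}. Put $\Lambda=\pi(\bar g)$ and $f=\int_0^\infty(P_t\bar g-\Lambda)dt$, and define $\psi$ by \eqref{psi}. Let
\[
F_t=\int_0^tg_0(X_s)ds+\int_0^tg_1(X_{s-})dX_s+\int_0^tg_2(X_{s-})d[X]_s,\qquad M_t=F_t-\Lambda t+f(X_t)-f(X_0).
\]
Then $f$ is continuous, $|f|\lesssim\omega_{\kappa+2}$, and $M$ is a martingale under every $P_x$. Under $P$ we have $M=M[\zeta,\psi]$ for some $\zeta\in L^2(\pi)$, which vanishes if $B\equiv0$. For grid points $t\ge1$,
\begin{equation}\label{linb}
\|M_t\|_6\lesssim\sqrt t,\qquad
\Big\|\sum_{t_j\le t}G_j-\Lambda t-M_t\Big\|_2\lesssim1+t\sqrt h,\qquad
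\Big\|\sum_{t_j\le t}G_j\Big\|_{p+3}\lesssim t.
\end{equation}
\end{Lem}

\begin{proof}
We have $|P_t\bar g-\Lambda|\lesssim e^{-bt}\omega_{\kappa+2}$. Each $P_t\bar g$ is continuous, because the solution depends continuously on its starting point in every $L^r$. This gives the claims on $f$. The process $F_t-\int_0^t\bar g(X_s)ds$ is a martingale and $P_tf-f=-\int_0^t(P_s\bar g-\Lambda)ds$, so $M$ is a martingale. Its increments over intervals of length at most one are bounded in $L^6(P)$, and Burkholder's inequality gives the first bound in \eqref{linb}.

By the martingale representation theorem \cite[Theorem III.4.34]{JacShi03}, $M=\int H\,dW+\iint U\,d\tN$ with square integrable predictable $H$ and $U$. The jump of $M$ at a jump time $s$ of $Z$ is $\psi(X_{s-},\D Z_s)$. Hence $U_s(z)=\psi(X_{s-},z)$ almost everywhere, and $\psi\in L^2(\pi\otimes\nu)$. Next put $k_\delta(x)=\delta^{-1}E_x[M_\delta W_\delta]$. By the Markov property,
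\[
k_\delta(X_s)=E\Big[\delta^{-1}\int_s^{s+\delta}H_rdr\,\Big|\,\cF_s\Big].
\]
As $\delta\downarrow0$, the right-hand side tends to $H_s$ in $L^2([0,t]\times\Omega)$. By stationarity, $k_\delta$ then converges in $L^2(\pi)$ to some $\zeta$, and $H_s=\zeta(X_s)$ almost everywhere. If $B\equiv0$, then $M$ is independent of $W$ and $k_\delta=0$.

Let $\us=t_{j-1}$ for $s\in(t_{j-1},t_j]$. It\^o's formula for $(\D_jX)^2$ gives
\begin{align*}
\sum_{t_j\le t}G_j-F_t&=\int_0^t\{g_0(X_{\us})-g_0(X_s)\}ds+\int_0^t\{g_2(X_{\us})-g_2(X_{s-})\}d[X]_s\\
&\quad+\int_0^t\{g_1(X_{\us})-g_1(X_{s-})+2g_2(X_{\us})(X_{s-}-X_{\us})\}dX_s.
\end{align*}
Each integrand, multiplied by $\omega_2(X_{s-})$, is at most a constant times
\[
|X_{s-}-X_{\us}|\{\omega_{\kappa+2}(X_{s-})+\omega_{\kappa+2}(X_{\us})\}.
\]
By \eqref{mom}, this is $O(\sqrt h)$ in $L^2$ and $O(1)$ in $L^{p+3}$. We split $dX$ and $d[X]$ into their drift and martingale parts and apply Kunita's inequality. Since $\|F_t\|_{p+3}\lesssim t$ in the same way, the other two bounds follow.
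\end{proof}

\noindent\textbf{Proof of Proposition \ref{GQ}.}
The random fields $\G_{1,n}$, $\G_{2,n}$ and $T^{-1}\sum_j\p_\theta G_j$, as well as their first derivatives in $\theta$, have the form treated in Lemma \ref{lin}. So the three fields converge in probability at each $\theta$ to $\G_1$, $\G_2$ and $\p_\theta\Psi$, and their norms in $W^{1,p+3}(\Theta)$ are bounded in $L^{p+3}(P)$. This Sobolev space is compactly embedded in $C(\bar\Theta)$, so the convergence is uniform. Assumption \ref{A4} now gives $\tes\cip\ts$ and $\hat\Gamma_n\cip\Gamma$.

By \eqref{linb} and $Th\to0$, we have $T^{-1/2}\sum_jG_j(\ts)=T^{-1/2}M_T[\zeta,\psi]+o_P(1)$. Taylor's formula and the central limit theorem for martingales with stationary ergodic increments complete the proof. $\square$

\medskip
For later use, the same Sobolev bound on a batch gives
\begin{equation}\label{sob}
\Big\|\sup_{\theta}\Big|\sum_{j\in\cJ_i}\p_\theta G_j(\theta)\Big|\Big\|_2\lesssim L.
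\end{equation}

Part (1) of the next lemma is Huber's argument \cite{Hub64,RucRie10}, carried over to L\'evy measures. Part (2) is the reason why one estimator serves for all noises.

\begin{Lem}\label{scale}
\begin{enumerate}
\item Let $J<\infty$. Then $\nu(\ell z^4)=4\mu_4$ and $\nu(\ell^2)=J>0$. In the coordinate $y=\log|z|$ on each half-line, $\nu$ has a density $k$ with $k(y)\lesssim1+|y|$ and
\begin{equation}\label{dqm}
\big\|\sqrt{k(\cdot-\delta)}-\sqrt k-\tfrac\delta2\ell\sqrt k\big\|_{L^2(dy)}=o(\delta).
\end{equation}
In particular, $\int|z|^r\nu(dz)<\infty$ for all $r>0$.
\item Whether or not $J$ is finite, the functions $\chi_l^\circ=\chi_l-\nu(D\chi_l)z^4/(4\mu_4)$, $l\ge1$, span a dense subspace of $\ell^\perp\subset L^2(\nu)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Riesz's theorem gives $\ell$, with $\nu(\ell^2)=J$. Cut off $z^4$ smoothly in the variable $y$ and use dominated convergence. This gives $\nu(\ell z^4)=\nu(Dz^4)=4\mu_4$, so $J>0$.

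Since $D=\p_y$, the distributional derivative of $\nu$ in $y$ is the locally finite measure $-\ell\nu$. Hence $\nu$ has a density $k$, which is then locally absolutely continuous with $k'=-\ell k$. Differentiating $\sqrt{k+\ep}$ and letting $\ep\downarrow0$, we find that $\sqrt k$ is locally absolutely continuous with derivative $-\ell\sqrt k/2\in L^2(dy)$. The Cauchy--Schwarz inequality gives the bound on $k$. Continuity of translations in $L^2$ gives \eqref{dqm}.

(2) The span $\mathcal S$ of the $\chi_l$ is dense in $L^2(\nu)$. Let $\mathcal S_0$ be the kernel of $\chi\mapsto\nu(D\chi)$ in $\mathcal S$. If $J=\infty$, this functional is unbounded on $\mathcal S$ for the $L^2(\nu)$-norm, so $\mathcal S_0$ is dense in $L^2(\nu)=\ell^\perp$. If $J<\infty$, then $\mathcal S_0=\mathcal S\cap\ell^\perp$, which is dense in the hyperplane $\ell^\perp$. In both cases $\mathcal S_0\subset\operatorname{span}\{\chi_l^\circ\}\subset\ell^\perp$.
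\end{proof}

\noindent\textbf{Proof of Theorem \ref{LB}.}
Fix $\tau=(u,v,w)\in\cU$ and put $\sigma(x,z)=u(z)+v(x)\ell(z)$. Assumption \ref{A1} clearly holds for \eqref{sub}, uniformly in small $|\ep|$.

\smallskip
\emph{Step 1: a differentiable likelihood.}
Dilations may change the support of $\nu$, so we introduce a dominating measure. Let $\lambda=\nu$ if $J=\infty$, and $\lambda=\nu+N(0,1)$ if $J<\infty$. Under $Q_x$, let $W$ be a Wiener process and $N$ an independent Poisson random measure with intensity $ds\,\lambda(dz)$. Let $X$ solve \eqref{sde} from $x$, with $Z_t=\int_0^t\int z\{N(ds,dz)-ds\,\nu(dz)\}$.

Let $\nu_{\ep,x}$ be the image of $\nu_\ep$ under $z\mapsto e^{\ep v(x)}z$. Then $\nu_{\ep,x}\ll\lambda$. Put
\[
r_\ep(x,\cdot)=\sqrt{d\nu_{\ep,x}/d\lambda}-1,\qquad \eta_\ep(x)=\big(\tfrac\ep2w(x),\,r_\ep(x,\cdot)\big)\in\R\oplus L^2(\lambda).
\]
We have $|\eta_0|^2\le(\lambda-\nu)(\R)\le1$. Since $u$ and $v$ are bounded, \eqref{dqm} and the continuity of translations give
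\begin{equation}\label{eta}
\sup_x|\eta_\ep(x)-\eta_0(x)-\ep\dot\eta(x)|=o(\ep),\qquad \dot\eta=\tfrac12\big(w,(1+r_0)\sigma\big),
\end{equation}
and $\dot\eta$ is bounded. When $J=\infty$, \eqref{eta} is simply the expansion of $\sqrt{1+\ep u}$.

Write $\mathbf M=(W,N-ds\,\lambda)$, and let $Y^\ep\ge0$ solve
\[
dY_t^\ep=Y_{t-}^\ep\big\{\eta_\ep(X_{t-})\cdot d\mathbf M_t-\tfrac12|\eta_\ep(X_t)|^2dt\big\},\qquad Y_0^\ep=1.
\]
As $\eta_\ep$ is bounded, $\sup_{s\le t}Y_s^\ep\in L^2(Q_x)$. By It\^o's formula, $(Y^\ep)^2$ is the stochastic exponential of
\[
\int\ep w\,dW+\iint\Big(\frac{d\nu_{\ep,X_{s-}}}{d\lambda}-1\Big)(dN-ds\,d\lambda).
\]
It is therefore a true martingale, and we define $P_x^\ep=(Y_t^\ep)^2Q_x$ on $\cF_t$.

By Girsanov's theorem \cite[Section III.3]{JacShi03}, under $P_x^\ep$ the process $W-\ep\int w(X_s)ds$ is a Wiener process and $N$ has compensator $ds\,\nu_{\ep,X_{s-}}$. The image of $N$ under $z\mapsto e^{-\ep v(X_{s-})}z$ has the deterministic compensator $ds\,\nu_\ep$, so it is a Poisson random measure. Written in terms of these two noises, the equation for $X$ is \eqref{sde} with the data \eqref{sub}. Thus $X$ has the required law under $P_x^\ep$, and $P_x^0$ may be identified with $P_x$.

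By \eqref{eta}, the isometry and Gronwall's inequality, for each fixed $t$,
\begin{equation}\label{Y}
\sup_x\|Y_t^\ep-Y_t^0-\ep\dot Y_t\|_{L^2(Q_x)}=o(\ep),\qquad \sup_x\|\dot Y_t\|_{L^2(Q_x)}<\infty,
\end{equation}
where $\dot Y_0=0$ and
\[
d\dot Y=\dot Y_-\{\eta_0\cdot d\mathbf M-\tfrac12|\eta_0|^2dt\}+Y_-^0\{\dot\eta\cdot d\mathbf M-(\eta_0\cdot\dot\eta)dt\}.
\]
Since $Y^\ep\ge0$ for both signs of $\ep$, \eqref{Y} forces $\dot Y_t=0$ on $\{Y_t^0=0\}$. Under $P_x^0$, the product rule and the identity $\nu=(1+r_0)^2\lambda$ show that $\frac12Y^0M[w,\sigma]$ solves the same linear equation as $\dot Y$. Consequently
\begin{equation}\label{Ydot}
\dot Y_t=\tfrac12Y_t^0M_t[w,\sigma].
\end{equation}

\smallskip
\emph{Step 2: the perturbed systems are admissible.}
We use the perturbation argument of \cite{Kar96}. Let $P_t^\ep$ be the transition kernel of \eqref{sub}. By the Cauchy--Schwarz inequality, \eqref{Y} and \eqref{mom}, for each fixed $t$,
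\[
\|P_t^\ep(x,\cdot)-P_t(x,\cdot)\|_{\omega_q}\le\|Y_t^\ep-Y_t^0\|_{L^2(Q_x)}\big\{(P_t^\ep\omega_q^2)^{1/2}+(P_t\omega_q^2)^{1/2}\big\}(x)\lesssim|\ep|\,\omega_q(x).
\]
By \eqref{erg}, we can choose $t$ so that $P_t$ has norm at most $1/4$ on the signed measures of total mass zero, for $\|\cdot\|_{\omega_q}$. For small $|\ep|$, the norm of $P_t^\ep$ there is at most $1/2$. The contraction principle gives a unique $P^\ep_t$-invariant probability $\pi_\ep$ of finite norm. By uniqueness it is invariant for the whole semigroup. The same contraction gives \eqref{erg} for the perturbed system, and
\begin{equation}\label{pie}
\|\pi_\ep-\pi\|_{\omega_q}\le2\|\pi(P_t^\ep-P_t)\|_{\omega_q}\lesssim|\ep|.
\end{equation}
It follows that the perturbed versions of $\G_1$ and $\G_2$ converge in $C^2$, and that $\Psi_\ep\to\Psi$ in $C^1$. The matrix $\Gamma$ is block triangular, and its diagonal blocks are half the Hessians at the two maxima, so these Hessians are negative definite. Hence Assumption \ref{A4} persists, and $\ts_\ep\to\ts$.

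\smallskip
\emph{Step 3: the derivative of the target.}
Take $F$, $f$ and $M$ from Lemma \ref{lin} for the unperturbed system and $g_i=g_i(\cdot,\ts)$, so that $\Lambda=0$. We regard $F$ and $M$ as fixed functionals of the path. Stationarity of the perturbed system gives
\[
\Psi_\ep(\ts)=\int E_x^\ep[F_1]\pi_\ep(dx)=\int E_x^\ep[M_1]\pi_\ep(dx).
\]
Put $d_\ep=Y_1^\ep-Y_1^0$. Since $E_x^0[M_1]=0$,
\[
E_x^\ep[M_1]=2Q_x[M_1Y_1^0d_\ep]+Q_x[M_1d_\ep^2].
\]
We have $E_x^\ep|M_1|^4\lesssim\omega_{\kappa+2}^4(x)$ uniformly in small $|\ep|$. By H\"older's inequality, the last term is at most
\[
(Q_x[d_\ep^2])^{3/4}\big(E_x^\ep|M_1|^4+E_x^0|M_1|^4\big)^{1/4}\lesssim|\ep|^{3/2}\omega_{\kappa+2}(x).
\]
By \eqref{Y} and \eqref{Ydot}, the first term equals $\ep E_x[M_1M_1[w,\sigma]]+o(\ep)\omega_{\kappa+2}(x)$. Integrating against $\pi_\ep$ and using \eqref{pie}, we get $\Psi_\ep(\ts)=\ep\{\pi(\zeta w)+\langle\psi,\sigma\rangle\}+o(\ep)$. Taylor's formula for $\Psi_\ep(\ts_\ep)=0$ now yields
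\begin{equation}\label{der}
\sqrt T(\ts_{n,\tau}-\ts)\to-\Gamma^{-1}\{\pi(\zeta w)+\langle\Pi\psi,\sigma\rangle\},
\end{equation}
where we used $\sigma\in\cT$.

\smallskip
\emph{Step 4: local asymptotic normality.}
Let $\ep=T^{-1/2}$, and consider the larger experiment in which $X_0$, $W$ and $N$ are observed up to time $\lceil T\rceil$. The path of $X$ is a function of these data which does not depend on $\tau$. By \eqref{pie}, the likelihood ratio of $X_0$ tends to one in probability. The rest of the likelihood ratio is $\prod_{i\le\lceil T\rceil}(1+U_i)^2$, where $1+U_i$ is the factor by which $Y^\ep/Y^0$ changes over $(i-1,i]$.

Let $\xi_i$ be the increment of $M[w,\sigma]$ over $(i-1,i]$. The Markov property, \eqref{Y}, \eqref{Ydot} and the identity $2Q_x[Y_1^\ep Y_1^0]-2=-Q_x[d_\ep^2]$ give, uniformly in $i$,
\[
E[(U_i-\tfrac\ep2\xi_i)^2\,|\,\cF_{i-1}]=o(\ep^2),\qquad 2E[U_i\,|\,\cF_{i-1}]=-\tfrac{\ep^2}4E[\xi_i^2\,|\,\cF_{i-1}]+o(\ep^2).
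\]
The $\xi_i$ are stationary ergodic martingale differences with variance $\|\tau\|^2:=\pi(w^2)+\langle\sigma,\sigma\rangle$. Therefore
\[
\max_i|U_i|\cip0,\qquad \sum_iU_i^2\cip\tfrac14\|\tau\|^2,\qquad 2\sum_iU_i=\ep\sum_i\xi_i-\tfrac14\|\tau\|^2+o_P(1).
\]
Expanding the logarithm, we obtain
\begin{equation}\label{lan}
\log\frac{dP_{n,\tau}}{dP_{n,0}}=T^{-1/2}M_T[w,\sigma]-\tfrac12\|\tau\|^2+o_P(1).
\end{equation}

We now apply the convolution and minimax theorems \cite[Theorems 3.11.2 and 3.11.5]{VanWel96}. They concern asymptotically normal experiments indexed by a linear subspace of a Hilbert space, and a parameter with a continuous linear derivative. They assert (1) and (2), with the Gram matrix of the Riesz representers of this derivative in the closure of the subspace as the covariance. Here we restrict $\tau$ to a linear complement of $\{\|\tau\|=0\}$ and identify it with $(w,\sigma)$. The closure is $L^2(\pi)\oplus\cT$, and by \eqref{der} the representers are the components of $-\Gamma^{-1}(\zeta,\Pi\psi)$. Their Gram matrix is $\Gamma^{-1}\Sigma_*(\Gamma^{-1})^\top$. $\square$

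\medskip
We turn to the estimator, with $\mu_4=1$. The symbols $\tO(a_n)$ and $\tO_P(a_n)$ mean $O(K^da_n)$ and $O_P(K^da_n)$ for some fixed $d$, uniformly in all indices. By the choice of $K$, we have $\tO_P(\delta_n)=o_P(1)$. Our vectors have at most $K^2$ entries, so moment bounds of this type pass from entries to vectors and matrices. For large $n$, the function $C$ takes values in $[K^{-1},K^2]$ on $[-K-2,K+2]$.

\begin{Lem}\label{ito}
For $\chi\in\cX$, $\varrho\in[K^{-1},K^2]$ and $|x|\le K+2$, we have under $P_x$
\[
\chi\Big(\frac{X_h-x}\varrho\Big)=\int_0^h\int\chi\Big(\frac{C(x)z}\varrho\Big)N(ds,dz)+r'+r'',
\]
where $E_x[r'^2]=\tO(h^3)$, $E_x[r'']=0$ and $E_x[r''^2]=\tO(h^2)$.
\end{Lem}

\begin{proof}
Put $H=\chi(\cdot/\varrho)$, $y_s=X_s-x$ and
\[
\Phi_s(z)=H(y_s+C(X_s)z)-H(y_s)-H(C(x)z).
\]
By It\^o's formula, the identity holds with
\begin{align*}
r'&=\int_0^h\Big\{H'(y_s)A(X_s)+\tfrac12H''(y_s)B^2(X_s)+\int\big(\Phi_s(z)-H'(y_s)C(X_s)z\big)\nu(dz)\Big\}ds,\\
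r''&=\int_0^hH'(y_s)B(X_s)dW_s+\int_0^h\int\Phi_{s-}(z)\tN(ds,dz).
\end{align*}
We have $H(0)=H'(0)=H''(0)=0$ and $|H'''(y)|\lesssim K^4(1+|y|)$. Thus $|H'(y)|+|H''(y)|\lesssim K^4(|y|+|y|^3)$, and
\begin{align*}
|H(y+u)-H(y)-H'(y)u-H(u)|&\lesssim K^4|y|u^2(1+|y|+|u|),\\
|H(u)-H(u')|&\lesssim K^4|u-u'|(|u|+|u'|)(1+|u|+|u'|)^2.
\end{align*}
Take $u=C(X_s)z$ and $u'=C(x)z$, so that $|u-u'|\lesssim|y_s||z|$. Then the integrand of $r'$, the quantity $|H'(y_s)B(X_s)|$ and the norm $\|\Phi_s\|_{L^2(\nu)}$ are all bounded by $\tO(1)(|y_s|+|y_s|^d)$ for a fixed $d$. By \eqref{mom}, their second moments are $\tO(h)$.
\end{proof}

\begin{Lem}\label{pilot}
Let $\rho=\log(\hat C/C)$ on $[-K-1,K+1]$ and $\rho=0$ elsewhere. Then $|\rho|\le3\log K$ and $E[\pi(\rho^2)]=\tO(T^{-2/3})$.
\end{Lem}

\begin{proof}
The first claim holds because $C$ and $\hat C$ lie in $[K^{-1},K^2]$. For the same reason $|\rho|\le K^4|\hat C^4-C^4|$, and the truncation in the definition of $\hat C$ can only decrease $|\hat C^4-C^4|$.

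Let $I$ be a cell which meets $[-K-1,K+1]$ and has $\pi(I)>0$. Put $T_0=n_0h$ and $O_I=h\sum_{j\le n_0}1_I(x_j)$, so that $E[O_I]=T_0\pi(I)$. By \eqref{erg},
\[
|\mathrm{Cov}(1_I(X_0),1_I(X_t))|\le\int_I|P_t(x,I)-\pi(I)|\pi(dx)=\tO(e^{-bt}\pi(I)).
\]
Hence $\mathrm{Var}(O_I)=\tO(T_0\pi(I))$, and $P(O_I<T_0\pi(I)/2)=\tO(1/(T_0\pi(I)))$.

On $\{x_j\in I\}$, Lemma \ref{ito} with $\chi=z^4$ and $\varrho=1$ shows that $(\D_jX)^4$ has conditional mean $hC^4(x_j)+\tO(h^{3/2})$ and conditional variance $\tO(h)$. If $O_I>0$, the untruncated estimate therefore differs from $C^4(x)$, $x\in I$, by $\Xi_I/O_I+\tO(T^{-1/3})$. Here $\Xi_I$ is a sum of martingale differences with $E[\Xi_I^2]=\tO(T_0\pi(I))$. Separating the events $O_I\ge T_0\pi(I)/2$ and $O_I<T_0\pi(I)/2$, we get
\[
\pi(I)E\Big[\sup_I\rho^2\Big]=\tO\big(T_0^{-1}+\pi(I)T^{-2/3}\big).
\]
There are $\tO(T^{1/3})$ such cells and $T_0\sim T/K$, so summation gives the claim.
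\end{proof}

\noindent\textbf{Proof of Theorem \ref{UB}.}
Let $\phi_k^\circ=\phi_k-\pi(\phi_k)\phi_0/\pi(\phi_0)$ in the unknown case, and $\phi_k^\circ=\phi_k$ in the known case. Let $e$ be the vector $(\phi_k^\circ\otimes\chi_l^\circ)_{k,l\le K}$. For $\cI\in\{\cJ,\cJ_1,\dots,\cJ_m\}$, write $|\cI|$ for the duration of $\cI$ and $M_\cI$ for the increment of $M$ over the corresponding period. Note that $|\cJ|=mL\sim T$ and $L\sim T^{1/10}$. Put
\[
R_i^\circ=L^{-1/2}M_{\cJ_i}[0,e],\qquad S_i^\circ=L^{-1/2}M_{\cJ_i}[\zeta,\psi].
\]

\smallskip
\emph{Step 1: expansion of the residual sums.}
The pilot $\hat C$ is $\cF_{t_{n_0}}$-measurable. By \eqref{erg}, the joint law of $\hat C$ and of $X$ and the noise increments after time $t_{2n_0}$ is within $o(1)$, in total variation, of the product of the marginals. Steps 1 and 2 are statements in probability about these objects only, so we may treat them as independent.

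Let $\phi\in\{\phi_0,\dots,\phi_K\}$, and let $\chi$ be $z^4$, $\chi_l$ or $D\chi_l$. Define $E_\cI$ by
\begin{equation}\label{exp}
\sum_{j\in\cI}\phi(x_j)\{\chi(\hat z_j)-h\nu(\chi)\}=M_\cI[0,\phi\otimes\chi]-\nu(D\chi)\,h\sum_{j\in\cI}(\phi\rho)(x_j)+E_\cI.
\end{equation}
We apply Lemma \ref{ito} with $\varrho=\hat C(x_j)$, so that $C(x_j)/\varrho=e^{-\rho(x_j)}$. For $|\rho|\le3\log K$, Taylor's formula in $\rho$ gives
\begin{align*}
|\chi(e^{-\rho}z)-\chi(z)|&\le\tO(1)|\rho|(|z|^3+z^4),\\
|\chi(e^{-\rho}z)-\chi(z)+\rho D\chi(z)|&\le\tO(1)\rho^2(|z|^3+z^4).
\end{align*}
Thus $E_\cI$ is the sum of three terms:
\begin{itemize}
\item a bias bounded by $\tO(1)\,h\sum_{j\in\cI}\rho^2(x_j)$;
\item the integral of $\phi(x_j)\chi(e^{-\rho(x_j)}z)-\phi(X_{s-})\chi(z)$ against $\tN$, which is $\tO(|\cI|^{1/2}T^{-1/3})$ in $L^2$ by Lemma \ref{pilot} and \eqref{mom};
\item the sum of the remainders $r'$ and $r''$, weighted by $\phi(x_j)$, which is $\tO(|\cI|\sqrt h)$ in $L^2$.
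\end{itemize}
Using Lemma \ref{pilot} again, we obtain
\begin{equation}\label{rem}
\|E_\cJ\|_1=\tO(T^{1/3}+T\sqrt h)=\tO(\delta_n\sqrt T),\qquad
\|E_\cI\|_2+\Big\|h\sum_{j\in\cI}|\rho(x_j)|\Big\|_2=\tO(|\cI|T^{-1/3}).
\end{equation}

\smallskip
\emph{Step 2: the estimators of zero.}
By mixing, $|\cJ|^{-1}h\sum_{j\in\cJ}\phi(x_j)-\pi(\phi)$ is $O(T^{-1/2})$ in $L^2$, and $\pi(\phi_0)\to1$. Taking $\phi=\phi_0$ in \eqref{exp}, we find $\hat\nu(\chi)-\nu(\chi)=\tO_P(T^{-1/3})$.

Now $\hat\phi_k\otimes\hat\chi_l$ is a linear combination of the four products of $\phi_k$ or $\phi_0$ with $\chi_l$ or $z^4$. Its coefficients differ by $\tO_P(T^{-1/3})$ from the bounded coefficients of $\phi_k^\circ\otimes\chi_l^\circ$. We apply \eqref{exp} and \eqref{rem} to each of these four products on each batch. This gives
\begin{equation}\label{Rb}
\frac1m\sum_{i=1}^m|R_i-R_i^\circ|^2=\tO_P(LT^{-2/3})=\tO_P(\delta_n^2).
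\end{equation}

For the sum of the $R_i$ we need two cancellations. First, $\hat\nu(\hat\chi_l)$ may be replaced by $\nu(\hat\chi_l)$ without changing $\sum_iR_i^{kl}$. Indeed, $\sum_{j\in\cJ}\hat\phi_k(x_j)=0$ in the unknown case, and $\hat\nu=\nu$ in the known case. Second, since $\nu(Dz^4)=4$,
\[
\nu(D\hat\chi_l)=\nu(D\chi_l)-\hat\nu(D\chi_l)=\tO_P(T^{-1/3}).
\]
So when we combine the four identities \eqref{exp} with $\cI=\cJ$, the term which is linear in $\rho$ is $\tO_P(T^{-1/3}T^{2/3})$. Replacing the coefficients in the martingale term costs $\tO_P(T^{-1/3}T^{1/2})$. Together with \eqref{rem}, this yields
\begin{equation}\label{Ra}
\frac1{\sqrt m}\sum_{i=1}^mR_i=|\cJ|^{-1/2}M_\cJ[0,e]+\tO_P(\delta_n).
\end{equation}

\smallskip
\emph{Step 3: the regression.}
By \eqref{linb}, \eqref{sob} and $\tes-\ts=O_P(T^{-1/2})$,
\begin{equation}\label{Sb}
\frac1m\sum_{i=1}^m|S_i-S_i^\circ|^2=O_P(L^{-1}+Lh+L/T)=O_P(\delta_n^2).
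\end{equation}
The sequence $(R_i^\circ,S_i^\circ)$ is stationary and exponentially mixing. Its sixth moments are $\tO(1)$, by Kunita's inequality and \eqref{linb}. By Davydov's covariance inequality, its empirical second moments are within $\tO_P(m^{-1/2})$ of their expectations
\[
E[R_1^{\circ\otimes2}]=\langle e,e^\top\rangle,\qquad E[R_1^\circ S_1^{\circ\top}]=\langle e,\psi^\top\rangle,\qquad E[S_1^{\circ\otimes2}]=\Sigma.
\]
By \eqref{Rb} and \eqref{Sb}, the empirical second moments of $(R_i,S_i)$ are within $\tO_P(\delta_n)$ of the same matrices. The inverse matrices in the ridge regression have norm at most $K$. Hence
\begin{equation}\label{beta}
\hat\beta-\beta=\tO_P(\delta_n),\qquad \beta:=\big(\langle e,e^\top\rangle+K^{-1}I_{K^2}\big)^{-1}\langle e,\psi^\top\rangle=\tO(1).
\end{equation}

Let $L_0^2(\pi)$ be the space of centered elements of $L^2(\pi)$. The orthogonal complement of $\cT$ is $L_0^2(\pi)\otimes\ell^\perp$ in the unknown case, and $L^2(\pi)\otimes\ell^\perp$ in the known case. By Lemma \ref{scale}, the entries of $e$ belong to $\cT^\perp$. So $\beta$ minimizes
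\[
\beta'\mapsto\|\psi-\Pi\psi-\beta'^\top e\|_{L^2(\pi\otimes\nu)}^2+K^{-1}|\beta'|^2.
\]
As $K\to\infty$, each fixed entry $e_{kl}$ tends to $(\phi_k-\pi(\phi_k))\otimes\chi_l^\circ$ in the unknown case, and it equals $\phi_k\otimes\chi_l^\circ$ in the known case. By Lemma \ref{scale}, these limits span a dense subspace of $\cT^\perp$. Comparing $\beta$ with a fixed $\beta'$ having finitely many nonzero entries, we conclude that the minimum tends to zero. Thus
\begin{equation}\label{proj}
\beta^\top e\to\psi-\Pi\psi\quad\text{in }L^2(\pi\otimes\nu).
\end{equation}

\smallskip
\emph{Step 4: conclusion.}
By \eqref{Ra}, \eqref{beta}, \eqref{proj}, the isometry and $|\cJ|\sim T$,
\[
\sqrt T\,\hat\beta^\top\frac1{m\sqrt L}\sum_{i=1}^mR_i=T^{-1/2}M_T[0,\psi-\Pi\psi]+o_P(1).
\]
Together with Proposition \ref{GQ}, this proves the expansion of $\tef$ and its asymptotic normality. Step 3 also gives
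\[
\hat\Sigma_n=\pi(\zeta^{\otimes2})+\langle\psi-\beta^\top e,(\psi-\beta^\top e)^\top\rangle+o_P(1)\cip\Sigma_*.
\]
By \eqref{lan} and Le Cam's third lemma, under $P_{n,\tau}$ the limit laws of $\sqrt T(\tef-\ts)$ and $\sqrt T(\tes-\ts)$ are both shifted by the right-hand side of \eqref{der}. Hence both estimators are regular, and $\tef$ gives equality in Theorem \ref{LB}-(2) for bounded continuous losses. The formula for $\Sigma-\Sigma_*$ follows from orthogonality. $\square$

\medskip
\noindent\textbf{Proof of Corollary \ref{rigid}.}
First, $\pi$ has full support. Otherwise, take a nonzero $\phi\ge0$ in $C_c^2(\R)$ supported in an open $\pi$-null set. Invariance of $\pi$ gives $\iint\phi(x+C(x)z)\nu(dz)\pi(dx)=0$, which contradicts $\operatorname{supp}\nu=\R$.

(1) Put $f_*=y^\top\Gamma^{-1}f$. By Theorem \ref{UB}, efficiency means that $y^\top\Gamma^{-1}\psi\in\cT$. Since $\ell=0$, this function then does not depend on $x$. By continuity and the full supports, this holds everywhere.

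Let $H=f_*'''$ in the sense of distributions. Differentiating \eqref{psi} three times in $z$, we see that the distribution $C^3(x)H(x+C(x)\,\cdot)$ does not depend on $x$. Pair it with a test function and differentiate at any $x$ where $C'(x)$ exists. In the variable $t=x+C(x)z$, the result is
\[
\{C(x)-xC'(x)\}H'(t)+C'(x)\{tH'(t)+3H(t)\}=0.
\]
If $C$ is constant, then $H'=0$, so $f_*$ has degree at most three. If $C$ is not constant, the vectors $(C(x)-xC'(x),C'(x))$ span $\R^2$. Otherwise we would have $C(x)=(x-x_0)C'(x)$ almost everywhere for some $x_0$, which is impossible because $C'$ is bounded and $\inf C>0$. Hence $H'=0$ and $tH'+3H=0$, that is, $H=0$.

(2) Here $g_1=g_2=0$. If the time average is efficient, then $f$ has degree at most two by (1), and
\[
\psi(x,z)=f'(x)C(x)z+\tfrac12f''C^2(x)z^2
\]
does not depend on $x$. As $C$ is not constant, this forces first $f''=0$ and then $f'=0$. So $\int_0^t(P_s\varphi-\pi(\varphi))ds=f-P_tf=0$ for all $t$. Dividing by $t$ and letting $t\downarrow0$ shows that $\varphi$ is constant. $\square$

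\begin{thebibliography}{99}
\bibitem{App09} D. Applebaum. \emph{L\'evy Processes and Stochastic Calculus}, 2nd ed. Cambridge University Press, 2009.
\bibitem{Bic82} P. J. Bickel. On adaptive estimation. \emph{Ann. Statist.} 10, 1982.
\bibitem{Cha87} G. Chamberlain. Asymptotic efficiency in estimation with conditional moment restrictions. \emph{J. Econometrics} 34, 1987.
\bibitem{Che18} V. Chernozhukov, D. Chetverikov, M. Demirer, E. Duflo, C. Hansen, W. Newey and J. Robins. Double/debiased machine learning for treatment and structural parameters. \emph{Econom. J.} 21, 2018.
\bibitem{CinJacProSha80} E. \c{C}inlar, J. Jacod, P. Protter and M. J. Sharpe. Semimartingales and Markov processes. \emph{Z. Wahrsch. Verw. Gebiete} 54, 1980.
\bibitem{Cle23} E. Cl\'ement. Hellinger and total variation distance in approximating L\'evy driven SDEs. arXiv:2103.09648.
\bibitem{CleGloNgu19} E. Cl\'ement, A. Gloter and H. Nguyen. LAMN property for the drift and volatility parameters of a SDE driven by a stable L\'evy process. \emph{ESAIM Probab. Stat.} 23, 2019.
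\bibitem{GreWef95} P. E. Greenwood and W. Wefelmeyer. Efficiency of empirical estimators for Markov chains. \emph{Ann. Statist.} 23, 1995.
\bibitem{GreWef97} P. E. Greenwood and W. Wefelmeyer. Maximum likelihood estimator and Kullback--Leibler information in misspecified Markov chain models. \emph{Theory Probab. Appl.} 42, 1997.
\bibitem{Hub64} P. J. Huber. Robust estimation of a location parameter. \emph{Ann. Math. Statist.} 35, 1964.
\bibitem{JacShi03} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.
\bibitem{Kar96} N. V. Kartashov. \emph{Strong Stable Markov Chains}. VSP, 1996.
\bibitem{KesSchWef01} M. Kessler, A. Schick and W. Wefelmeyer. The information in the marginal law of a Markov chain. \emph{Bernoulli} 7, 2001.
\bibitem{KulMas26} O. M. Kulyk and H. Masuda. LAD estimation of locally stable SDE. arXiv:2603.28564.
\bibitem{Kut97} Yu. A. Kutoyants. Efficiency of the empirical distribution for ergodic diffusion. \emph{Bernoulli} 3, 1997.
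\bibitem{Mas13} H. Masuda. Convergence of Gaussian quasi-likelihood random fields for ergodic L\'evy driven SDE observed at high frequency. \emph{Ann. Statist.} 41, 2013.
\bibitem{Mas19} H. Masuda. Non-Gaussian quasi-likelihood estimation of SDE driven by locally stable L\'evy process. \emph{Stochastic Process. Appl.} 129, 2019.
\bibitem{MasUeh17} H. Masuda and Y. Uehara. Two-step estimation of ergodic L\'evy driven SDE. \emph{Stat. Inference Stoch. Process.} 20, 2017.
\bibitem{MulSchWef08} U. U. M\"uller, A. Schick and W. Wefelmeyer. Optimality of estimators for misspecified semi-Markov models. arXiv:0712.3451.
\bibitem{RucRie10} P. Ruckdeschel and H. Rieder. Fisher information of scale. arXiv:1005.0983.
\bibitem{SchWef04} A. Schick and W. Wefelmeyer. Estimating invariant laws of linear processes by U-statistics. \emph{Ann. Statist.} 32, 2004.
\bibitem{UchYos11} M. Uchida and N. Yoshida. Estimation for misspecified ergodic diffusion processes from discrete observations. \emph{ESAIM Probab. Stat.} 15, 2011.
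\bibitem{Ueh19} Y. Uehara. Statistical inference for misspecified ergodic L\'evy driven stochastic differential equation models. \emph{Stochastic Process. Appl.} 129, 2019. arXiv:1702.00908.
\bibitem{Ueh20} Y. Uehara. Bootstrap method for misspecified ergodic L\'evy driven stochastic differential equation models. arXiv:2009.05232.
\bibitem{VanWel96} A. W. van der Vaart and J. A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.
\bibitem{VerKul11} A. Yu. Veretennikov and A. M. Kulik. The extended Poisson equation for weakly ergodic Markov processes. \emph{Theory Probab. Math. Statist.} 85, 2012.
\bibitem{Whi82} H. White. Maximum likelihood estimation of misspecified models. \emph{Econometrica} 50, 1982.
\end{thebibliography}

\end{document}
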